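\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tu}{\widetilde{u}}

\title[Measurable conductivities from internal data]{Uniqueness and Stability for Bounded Measurable\\ Conductivities with Internal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a conductivity tensor from the power densities of finitely many solutions, which is the second inversion of electro-acoustic imaging. The known methods differentiate the data and divide by a Jacobian, so they need regular media and nondegenerate solutions. We prove uniqueness in the class of all bounded measurable elliptic tensors. In the plane, three explicit boundary voltages work for every such tensor, and no two voltages do. In dimension three, six generic voltages, supported in any given piece of the boundary, work for every tensor with the unique continuation property, the competing tensor being arbitrary. We also obtain stability without a priori regularity. For scalar conductivities in the plane it is of H\"older type.
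\end{abstract}

\maketitle

\section{Introduction}

Multi-wave imaging couples a wave that is sensitive to the properties of a tissue with a second wave that can be focused. In electro-acoustic imaging, electric measurements are made on the boundary while ultrasound perturbs the medium. A first inversion yields the electric energy density inside the body \cite{ABCTF,BBMT}. A second inversion must recover the medium from this internal datum.

\smallskip
The second inversion degenerates where the datum vanishes. Choulli and Triki \cite{CT1} asked how much is lost at such critical points. They considered the operator $\partial_i(a^{ij}\partial_j\,\cdot\,)+q$, with $(a^{ij})$ known and Lipschitz, and recovered $q$ from $qu^2$ with logarithmic stability. H\"older estimates for that problem are proved in \cite{Al,CT2}. Here we recover the principal part $\sigma=(a^{ij})$ itself, with $q=0$, and we assume no regularity. This is the natural setting, since the inclusions that one wishes to image are discontinuities of $\sigma$.

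\smallskip
Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with boundary $\Gamma$. For $K\geq1$, let $\mathscr{A}_K$ be the set of measurable symmetric matrix fields on $\Omega$ with $K^{-1}I\leq\sigma\leq KI$, and let $\mathscr{A}=\bigcup_K\mathscr{A}_K$. For $\sigma\in\mathscr{A}$ and $g\in H^{1/2}(\Gamma)$, we denote by $u_g\in H^1(\Omega)$ the solution of the boundary value problem (BVP)
\begin{equation}\label{bvp}
L_\sigma u:=\mathrm{div}(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma .
\end{equation}
Given inputs $g_1,\dots,g_m$, we write $u_i=u_{g_i}$. The internal data are the power densities
\[
H_\sigma=\left(\sigma\nabla u_i\cdot\nabla u_j\right)_{1\leq i,j\leq m}\in L^1(\Omega).
\]

Fix a nonempty open set $\Gamma_0\subset\Gamma$. Let $\mathscr{G}$ be the closure in $H^{1/2}(\Gamma)$ of the Lipschitz functions with compact support in $\Gamma_0$. We use the following assumptions. The first is in force throughout.

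\medskip\noindent
{\bf a1}. $\Omega$ is a Lipschitz domain and $\R^n\setminus\overline{\Omega}$ is connected.

\smallskip\noindent
{\bf a2}. ($n=2$) The pair $(g_1,g_2)$ is a sense-preserving homeomorphism of $\Gamma$ onto the boundary of a convex domain.

\smallskip\noindent
{\bf a3}. ($n=3$) For almost every $x\in\Omega$ and all $\ell\in\R^m\setminus\{0\}$,
\[
\limsup_{r\to0}\ r^{-6}\int_{B(x,r)}H_\sigma\ell\cdot\ell\,dy=\infty .
\]

\smallskip\noindent
{\bf a4}. (Runge property) For almost every $x\in\Omega$ and all small $r$, every solution of $L_\sigma w=0$ in $B(x,2r)$ is a limit in $L^2(B(x,r))$ of solutions $u_g$ with $g\in\mathscr{G}$.

\medskip
Monard and Bal \cite[Problem 1.1]{MB2} asked whether the power densities determine $\sigma$ in the class $\mathscr{A}$, and how stably. To our knowledge, the published answers concern regular media. The first inversion formula, for scalar $\sigma$ in the plane, is in \cite{CFGK}. Lipschitz stability for scalar $\sigma$ and $n=2,3$ is proved in \cite{BBMT}, for data in $W^{1,\infty}$ and Jacobians bounded from below. Tensors are treated in \cite{MB1,MB2} under similar hypotheses and a further rank condition. For $n=3$, the results of \cite{MB2} are local for $C^{1,\alpha}$ tensors and global for special classes. Runge approximation, with generic or random inputs, is used in \cite{AC,Ab} to enforce such pointwise constraints for regular coefficients.

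\smallskip
These inversion procedures differentiate $H_\sigma$ and divide by a Jacobian. Neither operation is available in $\mathscr{A}$. The data are merely integrable, and they may vanish at a point even for affine inputs in a disc \cite[Section 3]{AN2}. In dimension three the Jacobian may also change sign \cite{BMN}. Boundary measurements do not settle the question either. They determine a planar tensor only up to a change of variables \cite{APL}, and a recent preprint \cite{OA} shows that they do not determine a bounded measurable scalar conductivity in dimension three.

\smallskip
We answer the uniqueness question completely in the plane, and under the Runge property in dimension three. The idea is to use critical points rather than avoid them. Equal data give a measurable matrix field $A$ that maps the gradients of one family of solutions to those of the other. We blow up at a Lebesgue point of $A$, renormalizing the whole span of the solutions at each scale. The combinations that degenerate at that point survive as nonaffine harmonic polynomials. Their Hessians force $A$ to be scalar if $n=3$ and conformal if $n=2$. An integral identity then gives $A=I$.

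\smallskip
Several ingredients are borrowed. The algebraic constraints on Hessians are those which \cite{MB1,MB2} obtain by differentiating the data. Lemma \ref{l:three} is a version of the three annulus lemma of Simon \cite{Si}. The use of null Lagrangians for nearly conformal matrices goes back to Reshetnyak \cite{Re}. In the plane we rely on a theorem of Alessandrini and Nesi \cite{AN1}.

\smallskip
Section \ref{s2} contains the statements. Section \ref{s3} describes the solutions near a Lebesgue point of $\sigma$, and Section \ref{s4} proves uniqueness. Weighted and general stability estimates are proved in Sections \ref{s5} and \ref{s6}. The Runge property is discussed in the appendix.

\section{Main results}\label{s2}

The same inputs are always applied to $\sigma$ and to the competing conductivity $\ts$.

\begin{theorem}\label{t1}{\rm (Uniqueness in the plane)}
Let $n=2$ and $m=3$. Assume that {\bf a2} holds and that $1,g_1,g_2,g_3$ are linearly independent. Then, for all $\sigma,\ts\in\mathscr{A}$, $H_\sigma=H_{\ts}$ implies $\sigma=\ts$.
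\end{theorem}

The inputs do not depend on the medium. In a convex domain one may take $x_1$, $x_2$ and $x_1x_2$.

\begin{theorem}\label{t2}{\rm (Uniqueness in dimension three)}
Let $n=3$, $m=6$ and $\sigma\in\mathscr{A}$.

\noindent
i) If {\bf a3} holds, then $\ts\in\mathscr{A}$ and $H_{\ts}=H_\sigma$ imply $\ts=\sigma$.

\noindent
ii) If $\sigma$ satisfies {\bf a4}, then the inputs $(g_1,\dots,g_6)$ for which {\bf a3} holds form a dense $G_\delta$ subset of $\mathscr{G}^6$. Six independent samples of any nondegenerate Gaussian measure on $\mathscr{G}$ belong to this set almost surely.
\end{theorem}

Condition {\bf a3} involves only the data, and it does not exclude critical points. For smooth $\sigma$ it says that, at almost every point, no nontrivial combination of the $u_i$ has both zero gradient and zero Hessian. No condition is placed on $\ts$. Remark \ref{r:high} gives the analogue for $n\geq4$.

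\smallskip
We call $\sigma$ \emph{piecewise Lipschitz} if, up to a null set, $\Omega$ is the union of disjoint domains $D_1,\dots,D_N$ on each of which $\sigma$ is Lipschitz, and these domains can be reached from $\Gamma_0$ in the following sense. The domain $D_1$ contains a neighborhood in $\Omega$ of a point of $\Gamma_0$. For each $i\geq2$, some ball in $\Omega$ meets both $D_i$ and $D_1\cup\dots\cup D_{i-1}$, and lies in $D_1\cup\dots\cup D_i$ up to a null set. The interfaces need not be regular.

\begin{proposition}\label{p:runge}
Assumption {\bf a4} holds in each of the following cases.

\noindent
i) Unique continuation holds: for almost every $x$ and all small $r$, any $z\in H^1_0(\Omega)$ that solves $L_\sigma z=0$ outside $\overline{B}(x,r)$ and has zero flux on $\Gamma_0$ vanishes outside $B(x,r)$.

\noindent
ii) $\sigma$ is piecewise Lipschitz.

\noindent
iii) $\sigma$ belongs to a certain dense $G_\delta$ subset of $\mathscr{A}_K$, for the $L^1$ distance.
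\end{proposition}

We turn to stability, first for scalar conductivities. Square roots below are matrix square roots.

\begin{theorem}\label{t3}{\rm (Weighted stability)}
Let $m=n$ and let $\sigma,\ts\in\mathscr{A}_K$ be scalar. Assume that both families of solutions belong to $W^{1,n}(\Omega)$ and have nonnegative Jacobian almost everywhere. Set $S=\sqrt{H_\sigma}$ and $\widetilde S=\sqrt{H_{\ts}}$. Then, with $C=C(K)$,
\begin{equation}\label{weighted}
\int_\Omega(\sigma-\ts)^2\det S\,dx\leq C\left(\|S\|_{L^n(\Omega)}+\|\widetilde S\|_{L^n(\Omega)}\right)^{n-1}\|S-\widetilde S\|_{L^n(\Omega)} .
\end{equation}
If in addition $\Lambda^{-1}I\leq H_\sigma\leq\Lambda I$ and $H_{\ts}\leq\Lambda I$, then, with $C=C(K,\Lambda)$,
\begin{equation}\label{lip}
\|\sigma-\ts\|_{L^2(\Omega)}\leq C\|H_\sigma-H_{\ts}\|_{L^2(\Omega)} .
\end{equation}
\end{theorem}

In the plane the hypotheses of \eqref{weighted} follow from {\bf a2}, and the weight can be removed.

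\begin{theorem}\label{t4}{\rm (General stability)}
Let $n=m=2$ and assume {\bf a2}. Let $\sigma\in\mathscr{A}_K$ be scalar and let $\omega\Subset\Omega$. There are $C>0$ and $\theta>0$, depending on $\Omega$, $\omega$, $K$, $\sigma$ and the inputs, such that every scalar $\ts\in\mathscr{A}_K$ satisfies
\[
\|\sigma-\ts\|_{L^1(\omega)}\leq C\|H_\sigma-H_{\ts}\|_{L^1(\Omega)}^{\theta}.
\]
\end{theorem}

For tensors the right topology is that of homogenization. Recall that $\sigma_k$ $G$-converges to $\sigma$ if, for each $f\in H^{-1}(\Omega)$, the solutions in $H^1_0(\Omega)$ of $L_{\sigma_k}z=f$ converge weakly to that of $L_\sigma z=f$.

\begin{theorem}\label{t5}{\rm (General weak stability)}
Let $\sigma,\sigma_k\in\mathscr{A}_K$, and let $\sigma$ and the inputs be as in Theorem \ref{t1} or Theorem \ref{t2} i). Then $H_{\sigma_k}\to H_\sigma$ in the sense of distributions if and only if $\sigma_k$ $G$-converges to $\sigma$. In that case, if $(\sigma_k)$ is relatively compact in $L^1(\Omega)$, for instance bounded in $BV(\Omega)$, then $\sigma_k\to\sigma$ in $L^1(\Omega)$.
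\end{theorem}

The number of inputs in Theorem \ref{t1} is optimal, and the compactness hypothesis in Theorem \ref{t5} cannot be dropped.

\begin{proposition}\label{p:sharp}
i) Let $n=m=2$. For any inputs there are two distinct smooth tensors, equal to $I$ near $\Gamma$, with the same data.

\noindent
ii) For any inputs there are $K$ and $\sigma_k\in\mathscr{A}_K$ such that $H_{\sigma_k}-H_I\to0$ uniformly, while $\sigma_k$ does not converge to $I$ in $L^1(\Omega)$.
\end{proposition}

\section{Local behaviour of the solutions of the BVP}\label{s3}

Let $s$ be an odd positive integer. We say that $u$ is \emph{$s$-flat} at $x$ if
\[
\int_{B(x,r)}|\nabla u|^2dy=O(r^{n+s})\quad\text{as }r\to0 .
\]
The $s$-flat functions form a vector space, and the notion is invariant under affine changes of variables. Assumption {\bf a3} says that, at almost every point, no nontrivial combination of the $u_i$ is $3$-flat.

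\smallskip
In this section $x$ is a fixed Lebesgue point of $\sigma$. The substitution $y\mapsto x+\sigma(x)^{1/2}y$ replaces $\sigma$ by $\sigma(x)^{-1/2}\sigma\,\sigma(x)^{-1/2}$. We work in these \emph{normalized coordinates}, where $x=0$ and $\sigma(0)=I$. We write $B_r=B(0,r)$ and $\sigma_j=\sigma(2^{-j}\cdot)$. The $\sigma_j$ are uniformly elliptic and tend to $I$ in measure on every ball $B$. Hence $\sigma_jX\to X$ in $L^2(B)$ for each $X\in L^2(B)$.

\begin{lemma}\label{l:comp}
Let $L_{\sigma_j}U_j=0$ in a ball $B$, for a sequence of indices $j\to\infty$, with $\nabla U_j$ bounded in $L^2(B)$. Then a subsequence of $\nabla U_j$ converges weakly in $L^2(B)$, and strongly in $L^2_{\rm loc}(B)$, to the gradient of a harmonic function $p$.
\end{lemma}

\begin{proof}
After subtracting constants and passing to a subsequence, $U_j\to p$ weakly in $H^1(B)$ and strongly in $L^2(B)$. Since $\sigma_j\nabla\varphi\to\nabla\varphi$ in $L^2(B)$ for each test function $\varphi$, the limit $p$ is harmonic. Let $0\leq\chi\in C_c^\infty(B)$ and $e_j=U_j-p$. Testing the equation with $\chi e_j$ gives
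\[
\int_B\chi\,\sigma_j\nabla e_j\cdot\nabla e_j=-\int_Be_j\,\sigma_j\nabla U_j\cdot\nabla\chi-\int_B\chi\,\sigma_j\nabla p\cdot\nabla e_j\longrightarrow0 .\qedhere
\]
\end{proof}

For $j\in\mathbb{Z}$, define the quadratic form
\[
a_j(u)=\frac{2^{js}}{|B_{2^{-j}}|}\int_{B_{2^{-j}}}|\nabla u|^2dy .
\]
Thus $u$ is $s$-flat at $0$ if and only if $a_j(u)$ stays bounded as $j\to\infty$. If $p=\sum_kp_k$ is the expansion of a harmonic function in homogeneous harmonic polynomials, then by orthogonality
\begin{equation}\label{harm}
a_j(p)=\sum_{k\geq1}2^{j(s+2-2k)}a_0(p_k).
\end{equation}

\begin{lemma}\label{l:three}
There is $j_0$ such that, for $j\geq j_0$, every solution $u\in H^1(B_{2^{1-j}})$ of $L_\sigma u=0$ satisfies
\begin{equation}\label{three}
a_{j-1}(u)+a_{j+1}(u)\geq\tfrac94\,a_j(u).
\end{equation}
Consequently, a solution $u$ of \eqref{bvp} is $s$-flat at $0$ if and only if $a_j(u)\leq a_{j-1}(u)$ for all $j\geq j_0$. Moreover, if $a_j(u)>a_{j-1}(u)$ for one $j\geq j_0$, then the same holds for all larger $j$.
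\end{lemma}

\begin{proof}
Suppose that \eqref{three} fails along a sequence $j\to\infty$. Rescaling, we obtain solutions of $L_{\sigma_j}U_j=0$ in $B_2$ with $a_0(U_j)=1$ and $a_{-1}(U_j)+a_1(U_j)<\frac94$. Lemma \ref{l:comp} gives a harmonic $p$ with $a_0(p)=1$ and $a_{-1}(p)+a_1(p)\leq\frac94$. But $s+2-2k$ is odd, and $2^i+2^{-i}\geq\frac52$ for every odd integer $i$. Hence \eqref{harm} yields $a_{-1}(p)+a_1(p)\geq\frac52$, a contradiction.

If $a_j(u)>a_{j-1}(u)$ with $j\geq j_0$, then \eqref{three} gives $a_{j+1}(u)>\frac54a_j(u)>0$. By induction the sequence increases from that index on, and tends to infinity. If there is no such $j$, the sequence is bounded.
\end{proof}

The next lemma allows us to blow up a whole space of solutions without losing dimension.

\begin{lemma}\label{l:blow}
Let $V$ be an $m$-dimensional space of solutions of \eqref{bvp} with no nonzero element that is $s$-flat at $0$. There are bases $(u^j_1,\dots,u^j_m)$ of $V$ such that, along a subsequence,
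\[
(\nabla u_i^j)(2^{-j}\cdot)\longrightarrow\nabla p_i\quad\text{in }L^2_{\rm loc}(\R^n),\qquad 1\leq i\leq m .
\]
Here $p_1,\dots,p_m$ are harmonic polynomials of degree at most $1+s/2$, linearly independent modulo constants.
\end{lemma}

\begin{proof}
By Lemma \ref{l:three}, the open cones $\{u\in V;\ a_j(u)>a_{j-1}(u)\}$, $j\geq j_0$, increase with $j$ and cover $V\setminus\{0\}$. The unit sphere of $V$ is compact, so they equal $V\setminus\{0\}$ for all $j$ from some index $j_1$ on. For these $j$ the form $2^{-js}a_j$ is positive definite on $V$. Let $(u_i^j)_i$ be an orthonormal basis for it. For $0\leq l\leq j-j_1$,
\[
\frac1{|B_{2^l}|}\int_{B_{2^l}}|(\nabla u_i^j)(2^{-j}y)|^2dy=2^{-(j-l)s}a_{j-l}(u_i^j)\leq2^{ls}.
\]
Lemma \ref{l:comp} and a diagonal argument give the convergence, with $p_i$ harmonic in $\R^n$. The displayed bound passes to the limit for every $l$, so $a_{-l}(p_i)\leq1$. By \eqref{harm}, $p_i$ has no component of degree $k>1+s/2$. Finally, strong convergence shows that the $p_i$ are orthonormal for $a_0$.
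\end{proof}

\begin{lemma}\label{l:codim}
Let $n=3$, and assume that the approximation property in {\bf a4} holds at $x$. Then
\[
\mathscr{S}_x=\{g\in\mathscr{G};\ u_g\text{ is $3$-flat at }x\}
\]
is a closed subspace of $\mathscr{G}$ of codimension at least $8$.
\end{lemma}

\begin{proof}
Take $s=3$. By Lemma \ref{l:three}, $\mathscr{S}_x$ is defined by the closed conditions $a_j(u_g)\leq a_{j-1}(u_g)$, $j\geq j_0$.

Let $\mathscr{P}$ be the $8$-dimensional space of harmonic polynomials of degree at most $2$ that vanish at $0$. By \eqref{harm}, $a_1\geq2a_0$ on $\mathscr{P}$, so $a_1-a_0$ is positive definite there. Let $K$ be the ellipticity constant of $\sigma$ in the original coordinates. For $p\in\mathscr{P}$, let $U_{j,p}$ solve $L_{\sigma_j}U=0$ in $B_{4K}$ with $U=p$ on $\partial B_{4K}$. The energy inequality gives
\[
\|\nabla(U_{j,p}-p)\|_{L^2(B_{4K})}\leq C\|(\sigma_j-I)\nabla p\|_{L^2(B_{4K})}\longrightarrow0 .
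\]
Hence $p\mapsto(a_1-a_0)(U_{j,p})$ is positive definite for all large $j$. Fix such a $j\geq j_0$, large enough for {\bf a4} to apply with $r=2^{1-j}\sqrt K$.

In normalized coordinates, the original ball $B(x,r)$ contains $B_{2^{1-j}}$, and $B(x,2r)$ is contained in $B_{4K2^{-j}}$. By {\bf a4} and Caccioppoli's inequality, $U_{j,p}(2^j\cdot)$ is a limit in $H^1(B_{2^{-j}})$ of solutions $u_g$ with $g\in\mathscr{G}$. We approximate in this way for each element of a basis of $\mathscr{P}$. Positive definiteness is an open condition, so we obtain a linear map $p\mapsto g_p\in\mathscr{G}$ with $a_{j+1}(u_{g_p})>a_j(u_{g_p})$ for all $p\neq0$. By Lemma \ref{l:three}, $g_p\notin\mathscr{S}_x$ for $p\neq0$.
\end{proof}

\section{Uniqueness}\label{s4}

\subsection{A pointwise relation}
Assume that $H_\sigma=H_{\ts}$, and let $\tu_i$ be the solutions for $\ts$. At almost every point, the families $(\sigma^{1/2}\nabla u_i)_i$ and $(\ts^{1/2}\nabla\tu_i)_i$ have the same Gram matrix. Hence an orthogonal matrix $R$ maps the first to the second. We can choose $R$ measurable: apply the Gram--Schmidt procedure to each family followed by the canonical basis of $\R^n$, and match the two resulting bases. The field $A=\ts^{-1/2}R\sigma^{1/2}$ is bounded, has a bounded inverse, and satisfies
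\begin{equation}\label{A}
\nabla\tu_i=A\nabla u_i,\qquad A^T\ts A=\sigma,\qquad \ts\nabla\tu_i=A^{-T}\sigma\nabla u_i .
\end{equation}
It suffices to prove that $A=I$ almost everywhere.

\begin{lemma}\label{l:point}
Let $x$ be a Lebesgue point of $\sigma$ and of $A$ at which no nontrivial combination of $u_1,\dots,u_m$ is $s$-flat. Let $p_1,\dots,p_m$ be given by Lemma \ref{l:blow} for the span of the $u_i$, and set $A_0=\sigma(x)^{1/2}A(x)\sigma(x)^{-1/2}$. Then the Hessian $Z$, at any point, of any combination of the $p_i$ satisfies
\begin{equation}\label{Z}
\tr Z=0,\qquad A_0Z=ZA_0^T,\qquad\tr(A_0^{-T}Z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
In normalized coordinates, \eqref{A} holds with $A$ replaced by $\sigma(x)^{1/2}A\sigma(x)^{-1/2}$, whose Lebesgue value at $0$ is $A_0$. By \eqref{A} and linearity, the fields $(A\nabla u_i^j)(2^{-j}\cdot)$ are curl free and the fields $(A^{-T}\sigma\nabla u_i^j)(2^{-j}\cdot)$ are divergence free. The matrix factors are bounded and converge locally in measure. These fields therefore converge in $L^2_{\rm loc}$ to $A_0\nabla p_i$ and $A_0^{-T}\nabla p_i$. Thus $A_0\nabla p_i$ is curl free and $A_0^{-T}\nabla p_i$ is divergence free. Together with $\Delta p_i=0$, this is \eqref{Z}.
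\end{proof}

\subsection{The plane}
We use the following theorem of Alessandrini and Nesi \cite[Theorems 4 and 5]{AN1}. If $n=2$ and {\bf a2} holds, then, for every $\sigma\in\mathscr{A}$, the map $(u_1,u_2)$ is a homeomorphism, and $J=\det(\nabla u_1,\nabla u_2)$ satisfies
\begin{equation}\label{AN}
J>0\ \text{ a.e. in }\Omega,\qquad\log J\in BMO_{\rm loc}(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $x$ be a Lebesgue point of $\sigma$ and $A$. We first recall why a nonconstant solution $u$ cannot be $s$-flat at $x$ for all $s$. If $w$ is its stream function, then $f=u+iw$ is quasiregular. By the Stoilow factorization \cite[Section 5.5]{AIM}, $f$ is the composition of a quasiconformal map with a nonconstant holomorphic function. The inverse of a quasiconformal map is locally H\"older continuous. Hence $f(B(x,r))$ contains a disc of radius $cr^N$, for some $c,N>0$ and all small $r$. It follows that
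\[
C\int_{B(x,r)}|\nabla u|^2dy\geq\int_{B(x,r)}\det Df\,dy\geq\pi c^2r^{2N}.
\]

The span $V$ of $u_1,u_2,u_3$ has dimension three and contains no nonzero constant. Its subspaces of $s$-flat elements decrease with $s$ and have trivial intersection. So one of them is trivial, and Lemma \ref{l:point} applies for that $s$.

Three polynomials in two variables that are independent modulo constants cannot all be affine. Hence \eqref{Z} holds for some $Z\neq0$. After a rotation and a scaling, $Z=\mathrm{diag}(1,-1)$. The second relation in \eqref{Z} says that the off-diagonal entries of $A_0$ are opposite. The third says that its diagonal entries are equal. Thus $A(x)$ is similar to a matrix $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$, and
\[
\det(A(x)-I)=(a-1)^2+b^2\geq0,
\]
with equality only if $A(x)=I$.

The functions $v_i=\tu_i-u_i$ belong to $H^1_0(\Omega)$ and $\nabla v_i=(A-I)\nabla u_i$. Therefore
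\[
0=\int_\Omega\det(\nabla v_1,\nabla v_2)\,dx=\int_\Omega\det(A-I)\,J\,dx .
\]
By \eqref{AN}, $A=I$ almost everywhere.
\end{proof}

\subsection{Dimension three}
Here the Jacobian has no sign, but the pointwise constraints are stronger.

\begin{lemma}\label{l:alg}
Let $A_0$ be an invertible $3\times3$ matrix. If the symmetric solutions $Z$ of \eqref{Z} form a space $\mathscr{Z}$ of dimension at least $3$, then $A_0$ is a multiple of $I$.
\end{lemma}

\begin{proof}
Put $B=A_0^T$. For a skew-symmetric $W$, let $T(W)=BW-WB^T=BW+(BW)^T$. For $Z\in\mathscr{Z}$,
\[
\tr(T(W)Z)=\tr\left(W(ZA_0^T-A_0Z)\right)=0 .
\]
So $I$ and the range of $T$ are orthogonal to $\mathscr{Z}$ in the $6$-dimensional space of symmetric matrices. Each $W$ has a null vector $\xi\neq0$, and $T(W)\xi\cdot\xi=0$. Hence $I$ is not in the range of $T$. If $T$ were injective, we would get $\dim\mathscr{Z}\leq2$.

Thus $T(W)=0$ for some $W\neq0$. In a suitable orthonormal basis, $W$ is a multiple of $e_1\otimes e_2-e_2\otimes e_1$. The skew-symmetry of $BW$ then reads
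\[
B_{12}=B_{21}=B_{31}=B_{32}=0,\qquad B_{11}=B_{22}=:c .
\]
That is, $B=cI+b\otimes e_3$ for some vector $b$, with $c\neq0$ and $c+b_3\neq0$. Then
\[
A_0=cI+e_3\otimes b,\qquad A_0^{-T}=\frac1cI-\frac{b\otimes e_3}{c(c+b_3)} .
\]
By \eqref{Z}, $Zb$ is both parallel and orthogonal to $e_3$, so $Zb=0$ for all $Z\in\mathscr{Z}$. If $b\neq0$, the traceless symmetric matrices with this property form a space of dimension $2$. Hence $b=0$.
\end{proof}

The remaining scalar factor is only measurable and might change sign. The following lemma removes it.

\begin{lemma}\label{l:par}
Let $u$ solve \eqref{bvp} and let $v\in H^1_0(\Omega)$. If $\nabla v=\beta\nabla u$ almost everywhere for some scalar function $\beta$, then $v=0$.
\end{lemma}

\begin{proof}
Extend $v$ by zero, and extend $u$ to an element of $H^1(\R^n)$. Let $h(t)=t^2/(1+t^2)$ and $X=h(v)\nabla u\in L^2(\R^n)$. In the sense of distributions in $\R^n$,
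\[
\partial_iX_j-\partial_jX_i=h'(v)(\partial_iv\,\partial_ju-\partial_jv\,\partial_iu)=0 .
\]
Hence $X=\nabla\psi$ with $\psi\in H^1_{\rm loc}(\R^n)$. By {\bf a1}, $\psi$ is constant outside $\Omega$, so we may assume that $\psi\in H^1_0(\Omega)$. Testing \eqref{bvp} with $\psi$ gives
\[
\int_\Omega h(v)\,\sigma\nabla u\cdot\nabla u\,dx=0 .
\]
So $\nabla u=0$, and hence $\nabla v=0$, almost everywhere on $\{v\neq0\}$. Also $\nabla v=0$ almost everywhere on $\{v=0\}$. Thus $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} i)]
By {\bf a3}, Lemma \ref{l:point} applies with $s=3$ at almost every $x$. The polynomials $p_1,\dots,p_6$ have degree at most $2$ and are independent modulo constants. Their Hessians are therefore constant and span a space of dimension at least $6-3=3$. By Lemma \ref{l:alg}, $A(x)=c(x)I$ almost everywhere.

Lemma \ref{l:par}, applied to $u_i$ and $\tu_i-u_i$, gives $\tu_i=u_i$. Hence $(c-1)\nabla u_i=0$ for all $i$, and $c=1$ almost everywhere outside the set $E=\{H_\sigma=0\}$.

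If $|E|>0$, we could take the point $x$ above to be a density point of $E$. The rescaled gradients of Lemma \ref{l:blow} would then tend to $0$ in measure on $B_1$. This contradicts $\nabla p_i\not\equiv0$. Therefore $|E|=0$ and $A=I$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} ii)]
For $M\in\mathbb{N}$, let $F_M$ be the set of pairs $(x,\mathbf{g})\in\Omega\times\mathscr{G}^6$ for which there is a unit vector $\ell\in\R^6$ with
\[
\int_{B(x,r)\cap\Omega}|\nabla u_{\ell\cdot\mathbf{g}}|^2dy\leq Mr^6\quad\text{for all }r>0 .
\]
The integral is continuous in $(x,\mathbf{g},\ell)$ and the unit sphere is compact, so $F_M$ is closed. Let $F_M(\mathbf{g})\subset\Omega$ be its section at $\mathbf{g}$. Assumption {\bf a3} holds if and only if $|F_M(\mathbf{g})|=0$ for all $M$. By Fatou's lemma, $\mathbf{g}\mapsto|F_M(\mathbf{g})|$ is upper semicontinuous. The inputs satisfying {\bf a3} thus form a $G_\delta$ set.

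Now let $g_1,\dots,g_6$ be independent samples of a nondegenerate Gaussian measure. Such a measure has full support, and gives zero mass to every proper closed subspace. Fix a point $x$ at which Lemma \ref{l:codim} applies. For $0\leq k\leq5$, the subspace $\mathscr{S}_x+\mathrm{span}(g_1,\dots,g_k)$ is closed and proper. Almost surely it does not contain $g_{k+1}$. So, almost surely, no nontrivial combination of the $g_i$ lies in $\mathscr{S}_x$, which means that $(x,\mathbf{g})\notin\bigcup_MF_M$.

This holds for almost every $x$. By Fubini's theorem, {\bf a3} holds almost surely. Density follows because the measure has full support.
\end{proof}

\begin{remark}\label{r:high}
{\rm
Theorem \ref{t2} holds for $n\geq4$ with $m=\frac{n(n+1)}2+1$, and with $r^{-n-3}$ in place of $r^{-6}$ in {\bf a3}. The space $\mathscr{P}$ in Lemma \ref{l:codim} then has dimension at least $m$, so only Lemma \ref{l:alg} needs a new proof. If $B=A_0^T$ is not scalar, pick $e\neq0$ that is not an eigenvector of $B$. On $e^\perp$, the quadratic form of $T(e\otimes y-y\otimes e)$ is $2(Be\cdot\xi)(y\cdot\xi)$. As $y$ varies, these forms fill a space of dimension $n-1$ that does not contain $|\xi|^2$. Hence $\dim\mathscr{Z}\leq\frac{n(n+1)}2-n<m-n$, whereas the Hessians of the $p_i$ span at least $m-n$ dimensions.
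}
\end{remark}

\section{Weighted stability estimates}\label{s5}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $E$ and $\widetilde E$ be the matrices with columns $\nabla u_i$ and $\nabla\tu_i$. At each point, consider the polynomial
\[
P(F)=\det F-\det E-\cof E:(F-E).
\]
We have $\tu_i-u_i\in W^{1,n}_0(\Omega)$. The determinant is a null Lagrangian and the columns of $\cof E$ are divergence free. Therefore
\begin{equation}\label{null}
\int_\Omega P(\widetilde E)\,dx=0 .
\end{equation}

We now bound $P(\widetilde E)$ from below at a fixed point. Since the Jacobians are nonnegative, there are polar decompositions
\[
E=\sigma^{-1/2}QS,\qquad\widetilde E=\ts^{-1/2}\widetilde Q\widetilde S,\qquad Q,\widetilde Q\in SO(n).
\]
Set $\rho=(\sigma/\ts)^{1/2}$, $R=\widetilde QQ^T$ and $F=\rho RE=\ts^{-1/2}\widetilde QS$. Then $|\widetilde E-F|\leq\sqrt K|S-\widetilde S|$. Since $\cof E:RE=\det E\,\tr R$ and $n-\tr R=\frac12|R-I|^2$,
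\[
P(F)=\det E\left(\rho^n-n\rho+n-1+\frac\rho2|R-I|^2\right).
\]
For $n=2,3$ we have $\rho^n-n\rho+n-1\geq(\rho-1)^2$. Consequently, with $c,c'>0$ depending only on $K$,
\begin{equation}\label{coercive}
P(F)\geq c\,|\rho R-I|^2\det S\geq c'(\sigma-\ts)^2\det S .
\end{equation}
The gradient of $P$ at a matrix $F'$ is $\cof F'-\cof E$. Hence
\[
|P(\widetilde E)-P(F)|\leq C(|S|+|\widetilde S|)^{n-1}|S-\widetilde S| .
\]
Estimate \eqref{weighted} follows from \eqref{null}, \eqref{coercive} and H\"older's inequality.

Under the additional hypotheses, $E$, $\widetilde E$ and $F$ are bounded, and $\det S$ is bounded from below. The formula for the gradient of $P$ now gives
\[
|P(\widetilde E)-P(F)|\leq C\left(|F-E|+|\widetilde E-F|\right)|\widetilde E-F|\leq C\left(|\rho R-I|+|S-\widetilde S|\right)|S-\widetilde S| .
\]
By \eqref{coercive} and Young's inequality, $P(\widetilde E)\geq c(\sigma-\ts)^2-C|S-\widetilde S|^2$. Finally,
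\[
S(S-\widetilde S)+(S-\widetilde S)\widetilde S=H_\sigma-H_{\ts},\qquad S\geq\Lambda^{-1/2}I,\qquad\widetilde S\geq0 .
\]
Taking the inner product of this identity with $S-\widetilde S$ yields $|S-\widetilde S|\leq\Lambda^{1/2}|H_\sigma-H_{\ts}|$. Then \eqref{null} gives \eqref{lip}.
\end{proof}

\section{General stability estimates}\label{s6}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\varepsilon=\|H_\sigma-H_{\ts}\|_{L^1(\Omega)}$ and $\eta=|\sigma-\ts|$. By \eqref{AN}, Theorem \ref{t3} applies. The energy inequality bounds $S$ and $\widetilde S$ in $L^2(\Omega)$. The Powers--St{\o}rmer inequality \cite{PS} gives $|S-\widetilde S|^2\leq C|H_\sigma-H_{\ts}|$ pointwise. Since $\det S=\sigma J$, estimate \eqref{weighted} becomes
\[
\int_\Omega\eta^2J\,dx\leq C\varepsilon^{1/2}.
\]
By \eqref{AN} and the John--Nirenberg inequality, $J^{-\delta}\in L^1(\omega)$ for some $\delta\in(0,1]$ that does not depend on $\ts$. As $\eta\leq K$, H\"older's inequality yields
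\[
\int_\omega\eta\,dx\leq C\int_\omega\eta^{\frac{2\delta}{1+\delta}}dx\leq C\left(\int_\omega\eta^2J\,dx\right)^{\frac\delta{1+\delta}}\left(\int_\omega J^{-\delta}dx\right)^{\frac1{1+\delta}}\leq C\varepsilon^{\frac{\delta}{2(1+\delta)}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We use three classical facts \cite[Chapter 5]{JKO}. The set $\mathscr{A}_K$ is sequentially compact for $G$-convergence. Under $G$-convergence, the solutions of \eqref{bvp} and their fluxes converge weakly, so the power densities converge as distributions by the div-curl lemma. Convergence in $L^1$ within $\mathscr{A}_K$ implies $G$-convergence to the same limit.

The second fact gives one implication. Conversely, let $H_{\sigma_k}\to H_\sigma$. Any $G$-limit $\ts\in\mathscr{A}_K$ of a subsequence satisfies $H_{\ts}=H_\sigma$. By Theorem \ref{t1} or Theorem \ref{t2}, $\ts=\sigma$. By compactness the whole sequence $G$-converges to $\sigma$. The last assertion follows because every $L^1$ limit point is then equal to $\sigma$.
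\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
i) Enlarging the span of the inputs if necessary, we may assume that $1,g_1,g_2$ are independent. Let $u=(u_1,u_2)$ be their harmonic extension. Its Jacobian does not vanish identically. Otherwise we would have $u_2=h(u_1)$ locally, with $h''=0$, contradicting independence. After exchanging the inputs if needed, $u$ is a diffeomorphism with positive Jacobian from a small disc $U\Subset\Omega$ onto an open set $U'$.

For any such diffeomorphism $v:U\to U'$ and any positive symmetric matrix field $B$ on $U'$, set
\[
\sigma[v,B]=\det Dv\;Dv^{-1}(B\circ v)Dv^{-T}.
\]
By a change of variables, the components of $v$ are solutions for $\sigma[v,B]$ if and only if $B$ is divergence free. Their power densities are $\det Dv\;B\circ v$.

Define $B$ by $\sigma[u,B]=I$. It is symmetric and divergence free, so $B=\cof\nabla^2\varphi$ for a smooth function $\varphi$. Let $\varphi_2$ be the second order Taylor polynomial of $\varphi$ at a point $y_0\in U'$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $0$, and put
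\[
B'=\cof\nabla^2\left[\varphi+\chi\left(\tfrac{y-y_0}\epsilon\right)(\varphi_2-\varphi)\right].
\]
Then $B'=B+O(\epsilon)$ is positive for small $\epsilon$. It is divergence free, equal to $B$ off a compact subset of $U'$, and constant on a disc $D$.

Let $\Phi\neq\mathrm{id}$ be an area-preserving diffeomorphism with compact support in $D$. Define $\sigma=\sigma[u,B']$ and $\ts=\sigma[\Phi\circ u,B']$ in $U$, and $\sigma=\ts=I$ elsewhere. The solutions for $\sigma$ are given by $u$. Those for $\ts$ are given by $\Phi\circ u$ in $U$ and by $u$ elsewhere. The solutions differ, so $\sigma\neq\ts$. The data coincide because $\det D\Phi=1$ and $B'\circ\Phi=B'$.

\smallskip
ii) Fix a cube $Q\Subset\Omega$ and a volume-preserving diffeomorphism $\Phi\neq\mathrm{id}$ with compact support in $Q$. Divide $Q$ into $k^n$ equal cubes. Let $\Phi_k$ be a scaled copy of $\Phi$ in each of them, and the identity outside $Q$. The tensors $\sigma_k=D\Phi_k^{-1}D\Phi_k^{-T}$ lie in a fixed $\mathscr{A}_K$, and $\|\sigma_k-I\|_{L^1(\Omega)}$ is a positive constant. If $u_i$ are the harmonic solutions, then $u_i\circ\Phi_k$ are the solutions for $\sigma_k$. Hence $H_{\sigma_k}=H_I\circ\Phi_k$, and $H_{\sigma_k}-H_I\to0$ uniformly.
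\end{proof}

\section{Conclusion}

Finitely many power densities determine a conductivity tensor without any regularity of the medium and without any lower bound on the gradients. In the plane this holds for every elliptic tensor, with the least possible number of inputs. In dimension three we needed the Runge property, or condition {\bf a3} on the data. Unique continuation can fail there even for H\"older coefficients \cite{Mi}, and we make no claim when {\bf a3} fails. We also do not know whether six inputs are necessary, and for tensors we have proved continuity of the inverse map but no rate.

\appendix
\section{The Runge property}

Call a ball $B\Subset\Omega$ a \emph{Runge ball} if every solution in $H^1(B)$ is a limit in $L^2(B)$ of solutions $u_g$ with $g\in\mathscr{G}$. A function $z$ as in Proposition \ref{p:runge} i) has zero flux on $\Gamma_0$ if $\int_\Omega\sigma\nabla z\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$ that vanish on $B(x,r)$ and have trace in $\mathscr{G}$.

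\begin{proof}[Proof of Proposition \ref{p:runge}]
i) We use the duality argument of Lax \cite{La} to show that a ball $B$ with the stated property is a Runge ball. Let $h\in L^2(B)$ be orthogonal to all $u_g$, $g\in\mathscr{G}$. Let $z\in H^1_0(\Omega)$ satisfy
\begin{equation}\label{dual}
\int_\Omega\sigma\nabla z\cdot\nabla\varphi\,dx=\int_Bh\varphi\,dx
\end{equation}
for all $\varphi\in H^1_0(\Omega)$. Both sides vanish for $\varphi=u_g$, so \eqref{dual} holds for every $\varphi$ with trace in $\mathscr{G}$. By hypothesis $z=0$ outside $B$, that is, $z\in H^1_0(B)$. If $w\in H^1(B)$ is a solution, take for $\varphi$ an extension of $w$ in $H^1_0(\Omega)$. This gives $\int_Bhw=\int_B\sigma\nabla z\cdot\nabla w=0$, as required.

\smallskip
ii) We check the hypothesis of i) for $x\in D_1\cup\dots\cup D_N$ and a small ball $B=B(x,r)$. The sets $D_i\setminus\overline B$ are connected. For Lipschitz coefficients, a solution in a domain that vanishes on an open subset vanishes identically \cite{GL}. Let $\sigma^i$ be a Lipschitz elliptic extension of $\sigma|_{D_i}$ to $\R^n$.

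Extend $z$ by zero across $\Gamma_0$, near the point of $\Gamma_0$ adjacent to $D_1$. The extension solves $L_{\sigma^1}z=0$ there, so $z=0$ in $D_1\setminus\overline B$. Suppose that $z=0$ in $(D_1\cup\dots\cup D_{i-1})\setminus\overline B$, and let $U$ be the ball associated with $D_i$ in the definition. In the connected set $U\setminus\overline B$ we have $\nabla z=0$ almost everywhere outside $D_i$, so $L_{\sigma^i}z=0$ there. For small $r$, this set still meets both $D_i$ and an earlier domain. Hence $z$ vanishes on it, and then in $D_i\setminus\overline B$. We conclude by induction.

\smallskip
iii) The set $\mathscr{A}_K$ is complete for the $L^1$ distance. By the energy inequality, solutions of Dirichlet problems depend continuously on $\sigma\in\mathscr{A}_K$. Let $B\Subset\Omega$ be a ball with rational center and radius, let $\varphi$ belong to a countable dense subset of $H^1(B)$, and let $k\in\mathbb{N}$. Consider the set of $\sigma$ for which the solution in $B$ with boundary values $\varphi$ lies at $L^2(B)$ distance less than $1/k$ from some $u_g$, $g\in\mathscr{G}$. This set is open. It contains every Lipschitz $\sigma$, because for such $\sigma$ the argument of ii) applies to any ball $B\Subset\Omega$. By mollification it is dense.

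By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. For $\sigma$ in it, every rational ball $B\Subset\Omega$ is a Runge ball. Choosing such a ball between $B(x,r)$ and $B(x,2r)$ gives {\bf a4}.
\end{proof}

\end{document}
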